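\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introgrowth}{Theorem \ref{thm:growth}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introunimodal}{Theorem \ref{thm:unimodal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\ehr}{\mathrm{ehr}}
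\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Balanced bases, Ehrhart polynomials, and log-concavity]{Balanced bases, Ehrhart polynomials, and log-concavity\\ for Minkowski sums of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A type-$\mathcal Y$ generalized permutahedron is a Minkowski sum $P=\triangle_{I_1}+\cdots+\triangle_{I_m}$ of coordinate simplices, with repetitions allowed.
We prove that the $h^*$-polynomial of $P$ is strictly log-concave as soon as its degree exceeds an absolute constant, and that it is unimodal as soon as $\dim P$ exceeds an absolute constant.
We further show that the Ehrhart function of $P$ is strictly log-concave in every positive dimension.
Nothing is assumed about the summands, and the results extend to arbitrary discrete polymatroids.
Earlier results of this kind treat special families, such as Pitman--Stanley polytopes and two-parameter parking-function polytopes, and rest on magic positivity or real-rootedness; both properties fail in general.
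We instead compare $P$ with a single product of simplices, determined by its most balanced draconian sequence.
We also give a seven-dimensional counterexample to a magic-positivity conjecture of Thawinrak.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

A \emph{coordinate simplex} is a polytope $\triangle_I:=\conv\{\ve_i:i\in I\}\subseteq\R^n$, where $I$ is a nonempty subset of $[n]:=\{1,\dots,n\}$.
Minkowski sums of coordinate simplices include the regular permutahedron, graphical zonotopes, graph associahedra, nestohedra, Pitman--Stanley polytopes, and the Newton polytope of any product of linear forms.
Postnikov \cite{Postnikov} counted their lattice points by a sum over draconian sequences, and his formula shows that their Ehrhart polynomials have nonnegative coefficients.

Our subject is the $h^*$-polynomial of these sums.
For a lattice polytope $P\subseteq\R^n$ of dimension $d$, with Ehrhart polynomial $\ehr_P(t):=\#(tP\cap\Z^n)$, this is $h^*_P(z):=(1-z)^{d+1}\sum_{t\ge0}\ehr_P(t)z^t$.

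\begin{definition}
A \emph{type-$\mathcal Y$ generalized permutahedron} is a polytope $P=\triangle_{I_1}+\cdots+\triangle_{I_m}$, where $I_1,\dots,I_m\subseteq[n]$ are nonempty and not necessarily distinct.
\end{definition}

De Loera, Haws, and K\"oppe \cite{DHK} conjectured that matroid polytopes have unimodal $h^*$-polynomials, and the same question is open for lattice generalized permutahedra at large.
These polytopes have the integer decomposition property, so their $h^*$-coefficients weakly decrease from the index $\lceil(d+1)/2\rceil$ onward, by work of Adiprasito, Papadakis, and Petrotou \cite{APP}.
However, that property forces log-concavity neither of the $h^*$-polynomial nor of the Ehrhart function \cite{Ferroni}.

Within type $\mathcal Y$, most progress has come from \emph{magic positivity}, the nonnegativity of $\ehr_P(t)$ in the basis $\{t^i(t+1)^{d-i}\}$, which makes $h^*_P$ real-rooted by a theorem of Br\"and\'en \cite{Branden}; see \cite{FH}.
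Avila, Ferroni, and Morales \cite{AFM} established it for Pitman--Stanley polytopes with positive parameters, and for sums in which every simplex is repeated about $n$ times or more.
Liu and Zhang \cite{LZ} treated partial permutahedra in the stable range, and Hill, Luo, Trinh, and Vindas-Mel\'endez \cite{HLTV} extended this to the parking-function polytopes $\mathfrak X_n(a,b)$.
Very recently, Thawinrak \cite{Thawinrak} treated preorder polytopes and sums having the unit cube as a summand.
This route cannot reach the whole class, since already a triangle fails to be magic positive.
Real-rootedness is not available either: a computation of Fu \cite{Fu} shows that it fails for certain sums of two simplices (see Remark~\ref{rem:Fu}).
To our knowledge, no earlier result gives unimodality without restricting the summands.

We begin by attaching a product of simplices to $P$.
Among the vectors $\rho\in\Z_{\ge0}^m$ with coordinate sum $d$ and $\sum_{j\in J}\rho_j\le\dim\sum_{j\in J}\triangle_{I_j}$ for all $J\subseteq[m]$, choose one minimizing $\sum_j\rho_j^2$, and call it a \emph{balanced base}.
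The product of simplices of dimensions $\rho_1,\dots,\rho_m$ controls the growth of $\ehr_P$ from both sides.
We state our results here for polytopes; the body of the paper proves them for polymatroids.

\begin{introgrowth}
Let $P$ be a type-$\mathcal Y$ generalized permutahedron of positive dimension, with balanced base $\rho$.
For every positive integer $t$,
\[
\frac{\ehr_P(t+1)}{\ehr_P(t)}\ \le\ \prod_{j=1}^m\Bigl(1+\frac{\rho_j}{t}\Bigr)\ \le\ \frac{\ehr_P(t)}{\ehr_P(t-1)},
\]
and at least one inequality is strict.
In particular, the Ehrhart function of $P$ is strictly log-concave.
\end{introgrowth}

The same holds at negative integers, and hence for interior lattice points.
We then pass to the $h^*$-polynomial.
It is a sum of real-rooted polynomials, one for each maximal draconian sequence, whose modes can be far apart.
Theorem~\ref{thm:growth} shows that the distant ones carry little weight, and this leads to our main result.

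\begin{intromain}
There is an absolute constant $N_0$ such that, for every type-$\mathcal Y$ generalized permutahedron $P$ with $\deg h^*_P>N_0$, the coefficients of $h^*_P$ are positive and strictly log-concave.
\end{intromain}

Polytopes of bounded degree and large dimension can be handled separately, which gives the following.

\begin{introunimodal}
There is an absolute constant $d_0$ such that every type-$\mathcal Y$ generalized permutahedron of dimension at least $d_0$ has a unimodal $h^*$-polynomial.
\end{introunimodal}

We have not computed $N_0$ or $d_0$, and log-concavity in bounded degree remains open; see Conjecture~\ref{conj:all}.
By Remark~\ref{rem:Fu}, log-concavity cannot be replaced by real-rootedness in Theorem~\ref{thm:main}.

The sections are arranged as follows:
\begin{itemize}
\item In Section~\ref{sec:prelim} we collect background on polymatroids, Ehrhart theory, and real-rooted polynomials.
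\item In Section~\ref{sec:balanced} we write the Ehrhart polynomial as a sum over bases and compare each term with the balanced one.
\item In Section~\ref{sec:growth} we prove Theorem~\ref{thm:growth}.
\item In Section~\ref{sec:product} we study the zeros of the $h^*$-polynomial of a product of simplices.
\item In Section~\ref{sec:logconcave} we prove Theorems~\ref{thm:main} and~\ref{thm:unimodal}, and we disprove \cite[Conjecture~6.1]{Thawinrak}.
\item In Section~\ref{sec:future} we list open problems.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Polymatroids and draconian sequences}

Throughout, $f$ is a \emph{polymatroid} on $[m]$, that is, a nondecreasing submodular function $f\colon2^{[m]}\to\Z_{\ge0}$ with $f(\emptyset)=0$, of rank $d:=f([m])\ge1$.
Write $\alpha(J):=\sum_{j\in J}\alpha_j$ and $|\alpha|:=\alpha([m])$, and set
\[
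\cD:=\{\alpha\in\Z_{\ge0}^m:\alpha(J)\le f(J)\text{ for all }J\subseteq[m]\},\qquad
\cB:=\{a\in\cD:|a|=d\}.
\]
The elements of $\cB$ are the \emph{bases}.
A set $J$ is \emph{tight} for $\alpha\in\cD$ if $\alpha(J)=f(J)$; it is then tight for every $\alpha'\ge\alpha$ in $\cD$.
We use three standard facts; see \cite[Chapter~44]{Schrijver} and \cite[Theorem~4.1]{HH}.
\begin{enumerate}
\item[(P1)] Every $\alpha\in\cD$ lies below a base.
\item[(P2)] A union of tight sets is tight, and the largest tight set is $\cl(\alpha):=\{j:\alpha+\ve_j\notin\cD\}$.
\item[(P3)] If $a,a'\in\cB$ and $a_j>a'_j$, then there is an $i$ with $a_i<a'_i$ such that $a-\ve_j+\ve_i$ and $a'+\ve_j-\ve_i$ are both bases.
\end{enumerate}
Define the degree-$d$ polynomial
\begin{equation}\label{eq:E}
E(t):=\sum_{\alpha\in\cD}\ \prod_{j=1}^m\binom{t+\alpha_j-1}{\alpha_j}.
\end{equation}

\begin{theorem}[{\cite[Theorem~11.3]{Postnikov}}]\label{thm:postnikov}
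If $P=\triangle_{I_1}+\cdots+\triangle_{I_m}$ and $f(J)=\dim\sum_{j\in J}\triangle_{I_j}$, then $\ehr_P(t)=E(t)$.
\end{theorem}

This is Postnikov's formula with an extra summand $\triangle_{[n]}$ of coefficient zero.
His draconian condition is $\alpha(J)\le|\bigcup_{j\in J}I_j|-1$ for nonempty $J$.
It is equivalent to $\alpha\in\cD$, as one sees by splitting $(I_j)_{j\in J}$ into connected components.

\subsection{Ehrhart theory}

The \emph{numerator} of a polynomial $G$ of degree $d$ is the polynomial $H(z)=\sum_jH_jz^j:=(1-z)^{d+1}\sum_{t\ge0}G(t)z^t$.
Equivalently, $G(t)=\sum_jH_j\binom{t+d-j}{d}$.
Thus, for $0\le k\le d$,
\begin{equation}\label{eq:values}
G(k)=\sum_{i\ge0}\binom{d+i}{i}H_{k-i},\qquad
(-1)^dG(k-d-1)=\sum_{i\ge0}\binom{d+i}{i}H_{k+i},
\end{equation}
and
\begin{equation}\label{eq:reciprocity}
H(z)=(z-1)^{d+1}\sum_{t\le-1}(-1)^dG(t)z^t\qquad(z>1).
\end{equation}
We write $h(z)=\sum_kh_kz^k$ for the numerator of $E$, so that $h=h^*_P$ in the setting of Theorem~\ref{thm:postnikov}.

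\begin{example}\label{ex:running}
Our running example is $P=\triangle_{\{1,2,3,4\}}+\triangle_{\{3,4,5\}}$.
Here $f(\{1\})=3$, $f(\{2\})=2$, $d=4$, and $\cB=\{(3,1),(2,2)\}$.
The values $E(0),\dots,E(3)$ are $1,11,48,140$, and $h(z)=1+6z+3z^2$.
Since $E(-2)=0$, this polytope is not magic positive.
\end{example}

\subsection{Real-rooted polynomials}\label{subsec:tilt}

Let $H\ne0$ have nonnegative coefficients and let $z>0$.
The \emph{tilt} of $H$ at $z$ is the probability distribution $j\mapsto H_jz^j/H(z)$.
Its mean is $\mu_H(z):=zH'(z)/H(z)$ and its variance is $z\mu_H'(z)$.
If $H$ is proportional to $\prod_i(1-p_i+p_iz)$ with all $p_i\in[0,1]$, then the tilt is the law of a sum of independent Bernoulli variables with means $p_iz/(1-p_i+p_iz)$, an increasing function of $p_i$.

If $(\pi_j)$ is the law of a sum of $N$ independent Bernoulli variables, then it has no internal zeros and Newton's inequalities give
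\begin{equation}\label{eq:newton}
\pi_{j-1}\pi_{j+1}\le\frac{N-j}{N-j+1}\,\pi_j^2\qquad(0\le j\le N).
\end{equation}
Moreover, by a theorem of Darroch \cite{Darroch}, every mode is within distance $1$ of the mean.
See \cite{Pitman} for a survey.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Balanced bases}\label{sec:balanced}

\begin{definition}
A base $\rho$ is \emph{balanced} if it minimizes $\sum_j\rho_j^2$ over $\cB$.
\end{definition}

Fix a balanced base $\rho$, and relabel $[m]$ so that $\rho_1\ge\cdots\ge\rho_m$.
Set
\[
N:=d-\rho_1,\qquad R(t):=\prod_{j=1}^m\binom{t+\rho_j}{\rho_j},\qquad g(t):=\frac{R(t)}{R(t-1)}=\prod_{j=1}^m\Bigl(1+\frac{\rho_j}{t}\Bigr).
\]
Let $r(z)=\sum_kr_kz^k$ be the numerator of $R$.
Since $R(-1)=0$, the numerator of $R(t-1)$ is $zr(z)$.

The first assertion of the next lemma is a known fact of discrete optimization; compare Fujishige \cite{Fujishige} and Tamir \cite{Tamir}.
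We write $x_+:=\max\{x,0\}$.

\begin{lemma}\label{lem:major}
For $a\in\cB$ and every integer $n\ge1$ we have $\sum_j(a_j-n)_+\ge\sum_j(\rho_j-n)_+$.
The inequality is strict if $a_1<n<\rho_1$.
\end{lemma}

\begin{proof}
If $a\ne\rho$, choose $j$ with $\rho_j>a_j$.
By (P3) there is an $i$ with $\rho_i<a_i$ such that $\rho-\ve_j+\ve_i$ and $a':=a+\ve_j-\ve_i$ are bases.
As $\rho$ is balanced, $\rho_j\le\rho_i+1$, so $a_j<\rho_j\le a_i$.
By convexity, passing from $a$ to $a'$ does not increase the sum.
Since $a'$ is closer to $\rho$, the inequality follows by induction.
If $a_1<n<\rho_1$, take $j=1$; then $a_i>n$, and the first step lowers the sum by one.
\end{proof}

We next regroup \eqref{eq:E} by bases.
For $a\in\cB$, let
\[
D(a):=\{j\in[m]:a-\ve_j+\ve_i\in\cB\text{ for some }i<j\}
\]
be the set of internally inactive elements in the sense of K\'alm\'an \cite{Kalman}.
Note that $1\notin D(a)$.
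Given functions $S_1,\dots,S_m\colon\Z_{\ge0}\to\R$, put $S_j(-1):=0$ and
\[
w_j(n):=S_j(n)-S_j(n-1),\qquad \Lambda(S):=\sum_{\alpha\in\cD}\ \prod_{j=1}^mw_j(\alpha_j).
\]
The following is the usual partition of a polymatroid into intervals; compare \cite{AGY}.

\begin{lemma}\label{lem:shelling}
We have
$\displaystyle\Lambda(S)=\sum_{a\in\cB}\ \prod_{j\in D(a)}w_j(a_j)\prod_{j\notin D(a)}S_j(a_j)$.
\end{lemma}

\begin{proof}
Assign to $\alpha\in\cD$ the lexicographically largest base above it.
We claim that a base $a\ge\alpha$ is the assigned one exactly when $\alpha_j=a_j$ for all $j\in D(a)$.
If $\alpha_j<a_j$ for some $j\in D(a)$, then some $a-\ve_j+\ve_i$ with $i<j$ is a larger base above $\alpha$.
Conversely, let $a'\ge\alpha$ be a larger base, first differing from $a$ at the index $i$.
By (P3), $a+\ve_i-\ve_j\in\cB$ for some $j$ with $a_j>a'_j\ge\alpha_j$.
Necessarily $j>i$, so $j\in D(a)$.
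This proves the claim, and summing over the vectors assigned to each base gives the formula.
\end{proof}

Taking $S_j(n)=\binom{t+n}{n}$, we obtain
\begin{equation}\label{eq:terms}
E(t)=\sum_{a\in\cB}T_a(t),\qquad
T_a(t):=\prod_{j\in D(a)}\binom{t+a_j-1}{a_j}\prod_{j\notin D(a)}\binom{t+a_j}{a_j}.
\end{equation}

The \emph{root sequence} of a positive multiple of $\prod_{i=1}^d(t+c_i)$ is $\vc=(c_1\le\cdots\le c_d)$.
It is \emph{gapless} if $c_i-c_{i-1}\in\{0,1\}$ for all $i$, where $c_0:=0$.
We order root sequences coordinatewise.
For nonnegative integer entries, $\vc\le\vc'$ holds if and only if, for each $n\ge1$, the sequence $\vc'$ has at least as many entries $\ge n$ as $\vc$ does.

Each factor of $T_a$ contributes the entries $0,\dots,a_j-1$ or $1,\dots,a_j$, so the root sequence $\vc(a)$ of $T_a$ is gapless.
Consequently $T_a(t)\ge0$ for integers $t\ge0$, and $(-1)^dT_a(t)\ge0$ for integers $t\le-1$.
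In particular, $|E(t)|=\sum_a|T_a(t)|$ at every integer $t$.

Let $\vc^0$ be the root sequence of $R(t-1)$.
Let $\vc^*$ be obtained from $\vc^0$ by replacing one entry $0$ with $\rho_*:=\max\{\rho_1-1,1\}$ and sorting.

\begin{proposition}\label{prop:roots}
Every base $a$ satisfies $\vc(a)\ge\vc^0$.
Moreover, $\vc(a)\ge\vc^*$ unless $\rho_1=1$ and $a_1=0$.
\end{proposition}

\begin{proof}
Let $n\ge1$.
The sequence $\vc^0$ has $\sum_j(\rho_j-n)_+$ entries $\ge n$, and $\vc^*$ has one more exactly when $n\le\rho_*$.
The sequence $\vc(a)$ has at least $\sum_j(a_j-n)_+$ such entries, and at least one more than that if $a_1\ge n$, because $1\notin D(a)$.
Now apply Lemma~\ref{lem:major}.
\end{proof}

\begin{example}\label{ex:running-roots}
In Example~\ref{ex:running} we have $\rho=(2,2)$, $N=2$, and $r(z)=1+4z+z^2$.
Since $D(3,1)=\emptyset$ and $D(2,2)=\{2\}$,
\[
E(t)=\binom{t+3}{3}(t+1)+\binom{t+2}{2}\binom{t+1}{2}.
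\]
The root sequences $(1,1,2,3)$ and $(0,1,1,2)$ both lie above $\vc^*=(0,1,1,1)$ and $\vc^0=(0,0,1,1)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The growth of the Ehrhart function}\label{sec:growth}

In this section $t$ is an integer outside the interval $[-\rho_1,0]$, and $\ell\ge1$ is its distance from that interval.
Note that $g(t)>0$, and that $E(t)\ne0$ because $T_\rho(t)\ne0$.

\begin{theorem}\label{thm:growth}
For every polymatroid of positive rank and every such $t$,
\[
|E(t+1)|\le g(t)\,|E(t)|\qquad\text{and}\qquad g(t)\,|E(t-1)|\le|E(t)|.
\]
Moreover,
\begin{equation}\label{eq:strict}
|E(t-1)E(t+1)|\le\Bigl(1-\frac{1}{64\ell^2}\Bigr)E(t)^2.
\end{equation}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item The first inequality holds for each term of \eqref{eq:terms} separately (Lemma~\ref{lem:upper}).
\item The second does not. To prepare for it, we use the inequalities $\rho(J)\le f(J)$ to determine the sign of a certain derivative of $\Lambda$ (Lemmas~\ref{lem:positive} and~\ref{lem:alternating}).
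\item We then deform $g(t)E(t-1)$ into $E(t)$ along a path on which $|\Lambda|$ can only grow (Lemma~\ref{lem:lower}).
\end{enumerate}
If $\rho_1=1$, let $E_0$ be the sum of the terms $T_a$ with $a_1=0$; otherwise let $E_0:=0$.
Put $E_1:=E-E_0$.

\begin{lemma}\label{lem:upper}
We have $|E(t+1)|\le g(t)\bigl(|E_0(t)|+(1-\frac1{4\ell^2})|E_1(t)|\bigr)$.
\end{lemma}

\begin{proof}
Consider a base $a$ with $T_a(t+1)\ne0$, and write $\vc=\vc(a)$.
If $t<0$, then $t+c_i\le-2$ for all $i$, since $\vc$ is gapless.
For either sign of $t$, the function $c\mapsto1+1/(t+c)$ is therefore positive and decreasing on $[0,c_d]$.
By Proposition~\ref{prop:roots},
\[
\frac{T_a(t+1)}{T_a(t)}=\prod_{i=1}^d\Bigl(1+\frac1{t+c_i}\Bigr)\le\prod_{i=1}^d\Bigl(1+\frac1{t+c^0_i}\Bigr)=g(t).
\]
For the terms of $E_1$ we may use $\vc^*$ in place of $\vc^0$.
This multiplies the bound by
\[
\frac{1+1/(t+\rho_*)}{1+1/t}=1-\frac{\rho_*}{(t+1)(t+\rho_*)}.
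\]
For either sign of $t$ we have $0<(t+1)(t+\rho_*)\le(\ell+1)(\ell+\rho_*)\le4\ell^2\rho_*$, and the lemma follows.
\end{proof}

The quantity $\Lambda(S)$ is linear in each $S_j$.
Write $\Lambda_j(S;U)$ for its value when $S_j$ is replaced by the function $U$, and define
\[
Z(S):=\sum_{j=1}^m\Lambda_j\bigl(S;\ n\mapsto(n-\rho_j)w_j(n)\bigr).
\]

\begin{lemma}\label{lem:positive}
Suppose that all $w_j$ are nonnegative.
Then $Z(S)\ge0$, and $\Lambda_j(S;U)\ge0$ for every $U\ge0$.
\end{lemma}

\begin{proof}
In the definition of $\Lambda_j(S;U)$ the sum over $\alpha_j$ telescopes, leaving
\[
\Lambda_j(S;U)=\sum_{\alpha\in\cD:\ j\in\cl(\alpha)}U(\alpha_j)\prod_{i\ne j}w_i(\alpha_i).
\]
This gives the second claim.
Since $\cl(\alpha)$ is tight for $\alpha$, it also gives
\[
Z(S)=\sum_{\alpha\in\cD}\bigl(f(\cl(\alpha))-\rho(\cl(\alpha))\bigr)\prod_iw_i(\alpha_i)\ge0.\qedhere
\]
\end{proof}

Call a function $U$ \emph{alternating} if $(-1)^nU(n)\ge0$ for all $n\ge0$.

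\begin{lemma}\label{lem:alternating}
Suppose that all $S_j$ are alternating.
Then $(-1)^{d-1}Z(S)\ge0$, and $(-1)^d\Lambda_j(S;U)\ge0$ for every alternating $U$.
\end{lemma}

\begin{proof}
The backward difference of an alternating function is alternating, so the second claim follows from Lemma~\ref{lem:shelling}.
Expand $Z(S)$ by the same lemma.
In the term indexed by $j\in[m]$ and $a\in\cB$, the $j$th factor is
\[
\begin{cases}
(a_j-\rho_j)S_j(a_j)+(\rho_j-a_j)S_j(a_j-1),& j\notin D(a),\\
(a_j-\rho_j)w_j(a_j)+(\rho_j-a_j+1)w_j(a_j-1),& j\in D(a).
\end{cases}
\]
For fixed $a$, the first summands cancel when we sum over $j$, because $|a|=|\rho|$.
The second summands vanish if $a_j=0$, and we group the others by $b:=a-\ve_j$.

Fix $b\in\cD$ with $|b|=d-1$.
Put $F:=\cl(b)$, $J:=[m]\setminus F$, $j_0:=\min J$, and $a^0:=b+\ve_{j_0}$.
The vector $b+\ve_j$ is a base exactly when $j\in J$, and then $j\notin D(b+\ve_j)$ exactly when $j=j_0$.
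Hence $b$ contributes
\begin{equation}\label{eq:contribution}
\sum_{j\in J}(\rho_j-a^0_j)\prod_{i=1}^m\Bigl(|S_i(b_i)|+\mathbf 1[j\notin C_i]\,|S_i(b_i-1)|\Bigr)
\end{equation}
to $(-1)^{d-1}Z(S)$, where $C_i:=\{j\in J:i\notin D(b+\ve_j)\}$.

\medskip
\noindent\emph{Claim: if $b_i\ge1$, then $F\cup C_i$ is tight for $a^0$.}
This is clear if $C_i$ is $\emptyset$ or $J$, so suppose that it is neither.
Put $b':=b-\ve_i$ and $\delta(K):=f(K)-b'(K)$, a nonnegative submodular function.
By (P2), an element $j\in J$ lies in $C_i$ if and only if some $K\supseteq[i-1]$ is tight for $b'+\ve_j$.
Since $C_i\ne J$, we have $\delta(K)\ge1$ for all $K\supseteq[i-1]$.
Thus $j\in C_i$ if and only if $j$ belongs to some $K\supseteq[i-1]$ with $\delta(K)=1$.
By submodularity these sets are closed under union.
If $K^*$ is the largest one, then $C_i=K^*\cap J$.

For $j\in C_i$, the set $K^*$ is tight for $b'+\ve_j$, while $b'+\ve_j+\ve_i\in\cD$.
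Hence $i\notin K^*$.
If $[i-1]\subseteq F$, then $1\le\delta(F)=\mathbf 1[i\in F]$, which gives $i\in F\subseteq K^*$, a contradiction.
Therefore $j_0\in[i-1]\subseteq K^*$.
It follows that $K^*$ is tight for $b'+\ve_{j_0}$, and so for $a^0$.
As $F\cup C_i=F\cup K^*$, the claim follows from (P2).

\medskip
Now expand the product in \eqref{eq:contribution}.
By the claim and (P2), the result is a nonnegative combination of sums $\sum_{j\notin K}(\rho_j-a^0_j)$ with $K$ tight for $a^0$.
Each of these equals $f(K)-\rho(K)\ge0$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $g(t)|E(t-1)|\le e^{-1/(4t^2)}|E_0(t)|+|E_1(t)|$.
\end{lemma}

\begin{proof}
We let the functions $S_j$ depend on $\theta\in[0,1]$, moving from $(1+\rho_j/t)\binom{t+n-1}{n}$ at $\theta=0$ to $\binom{t+n}{n}$ at $\theta=1$.
Then $\Lambda(S)$ moves from $g(t)E(t-1)$ to $E(t)$.
For any $\tau\ne0$, multilinearity gives
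\begin{equation}\label{eq:derivative}
\frac{d}{d\theta}\Lambda(S)=\frac{Z(S)}{\tau}+\sum_{j=1}^m\Lambda_j(S;U_j),\qquad
U_j(n):=\frac{dS_j(n)}{d\theta}-\frac{n-\rho_j}{\tau}\,w_j(n).
\end{equation}

\medskip
\noindent\emph{Case 1: $t\ge1$.}
Take $\tau=t-1+\theta$ and $S_j(n)=\binom{\tau+n}{n}\binom{t+\rho_j}{\rho_j}\big/\binom{\tau+\rho_j}{\rho_j}$.
For $\theta>0$ we have $w_j(n)=S_j(n)\,\tau/(\tau+n)\ge0$ and
\[
U_j(n)=S_j(n)\Bigl(\sum_{i=1}^n\frac1{\tau+i}-\sum_{i=1}^{\rho_j}\frac1{\tau+i}-\frac{n-\rho_j}{\tau+n}\Bigr)\ge0,
\]
because $1/(\tau+i)$ decreases in $i$.
By Lemma~\ref{lem:positive} and \eqref{eq:derivative}, $\Lambda(S)$ is nondecreasing.

\medskip
\noindent\emph{Case 2: $t<-\rho_1$.}
Take $\tau=t$, and interpolate linearly between the two endpoints.
Both endpoints are alternating, so $S_j$ is alternating.
A direct computation gives $U_j(0)=(1-\theta)\rho_j^2/t^2$ and
\[
U_j(n)=\frac{1-\theta}{nt}\binom{t+n-2}{n-1}(n-\rho_j)\Bigl(n-\rho_j+\frac{\rho_j}{t}\Bigr)\qquad(n\ge1).
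\]
Since $n-\rho_j$ is an integer and $-1<\rho_j/t\le0$, the product of the last two factors is nonnegative.
Thus $U_j$ is alternating.
As $\tau<0$, Lemma~\ref{lem:alternating} and \eqref{eq:derivative} show that $(-1)^d\Lambda(S)$ is nondecreasing.

\medskip
This proves the lemma when $\rho_1\ge2$.
If $\rho_1=1$, then in both cases $U_1(0)\ge\frac{1-\theta}{2t^2}S_1(0)$.
Multiply the single value $S_1(0)$ by $\exp\bigl(-(2\theta-\theta^2)/(4t^2)\bigr)$.
This keeps $S_1(0)$ and $U_1(0)$ nonnegative and can only increase $w_1(1)$.
It does not change $U_1(n)$ for $n\ge1$, since $w_1(1)$ enters with the coefficient $1-\rho_1=0$.
So the argument still applies.
Since $1\notin D(a)$ for every $a$, Lemma~\ref{lem:shelling} shows that the path now ends at $e^{-1/(4t^2)}E_0(t)+E_1(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The first two inequalities follow from Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
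If $|E_1(t)|\ge|E(t)|/2$, then the first improves by the factor $1-1/(8\ell^2)$.
Otherwise $|E_0(t)|>|E(t)|/2$, so $\rho_1=1$ and $|t|\le2\ell$.
Then $e^{-1/(4t^2)}\le1-1/(32\ell^2)$, and the second improves by the factor $1-1/(64\ell^2)$.
Multiplying the two inequalities gives \eqref{eq:strict}.
\end{proof}

\begin{example}
In the running example $g(t)=(1+2/t)^2$.
For $t=1,2$, Theorem~\ref{thm:growth} gives the chain
\[
\frac{E(1)}{E(0)}=11\ \ge\ g(1)=9\ \ge\ \frac{E(2)}{E(1)}=\frac{48}{11}\ \ge\ g(2)=4\ \ge\ \frac{E(3)}{E(2)}=\frac{35}{12}.
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The \texorpdfstring{$h^*$}{h*}-polynomial of a product of simplices}\label{sec:product}

In this section we study $r(z)$ and the numerators of the terms $T_a$.
The goal is Proposition~\ref{prop:regimes}, which lists the situations in which a tilt of $r$ can have bounded variance.

\subsection{Location of the zeros}

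Let $H_{\vc}$ be the numerator of $\prod_{i=1}^d(t+c_i)$.
The real-rootedness in the next lemma is classical; see Simion \cite{Simion} and Brenti \cite{Brenti}.
We include a proof because we also need to know how the zeros move.

\begin{lemma}\label{lem:zeros}
Let $\vc$ be a gapless sequence of length $d$.
\begin{enumerate}
\item[(a)] We have $H_{\vc}(z)=d!\prod_{i=0}^d(1-p_i+p_iz)$ for numbers $p_i=p_i(\vc)$ with $1\ge p_0\ge\cdots\ge p_d\ge0$, exactly $c_d+1$ of which are zero.
\item[(b)] If deleting one entry of $\vc$ leaves a gapless sequence $\vc^-$, then $p_i(\vc)\ge p_i(\vc^-)\ge p_{i+1}(\vc)$ for $0\le i<d$.
\item[(c)] If $\vc'\ge\vc$ is gapless, then $p_i(\vc')\le p_i(\vc)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=1/(1-z)$, and regard $F_{\vc}:=\sum_{t\ge0}\prod_i(t+c_i)z^t$ as a function of $u$.
The factorization in (a) says that $F_{\vc}=d!\prod_i(u-p_i)$.
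For $d=0$ we have $F_{\vc}=u$.
Suppose that (a) holds for a gapless sequence $\vc^-$ of length $d-1$ with last entry $M$, where $M=0$ if $d=1$.
Write $F:=F_{\vc^-}=(d-1)!\prod_{i=0}^{d-1}(u-v_i)$.
Inserting an entry $x\in\{0,\dots,M+1\}$ applies the operator $z\frac{d}{dz}+x$, and so produces
\[
F_x:=u(u-1)F'+xF=d\,F\cdot\Bigl(u-\frac{\sum_i(1-v_i)-x}{d}-\sum_i\frac{v_i(1-v_i)/d}{u-v_i}\Bigr).
\]
Hence $F_x/d!$ is the characteristic polynomial of the symmetric matrix obtained by bordering $\operatorname{diag}(v_i)$ with the entries $\sqrt{v_i(1-v_i)/d}$ and the corner entry $(\sum_i(1-v_i)-x)/d$.
Its zeros are therefore real, interlace the $v_i$, and are nonincreasing functions of $x$.

For $x=0$ they are at most $1$, by Rolle's theorem.
For $x=M+1$, write $F=u^{M+1}\widetilde F$, where $\widetilde F$ has its zeros in $(0,1]$.
Then
\[
F_{M+1}=u^{M+2}(u-1)^{-M}\bigl((u-1)^{M+1}\widetilde F\bigr)',
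\]
so exactly $M+2$ zeros vanish and the others are positive.
By monotonicity, the zeros lie in $[0,1]$ for all $0\le x\le M+1$.
For $x\le M$, the lowest term of $F_x$ is $(x-M-1)\widetilde F(0)u^{M+1}\ne0$.
This proves (a) and (b).

For (c), suppose that $\vc\ne\vc'$.
Let $i$ be the first index with $c_i<c'_i$, and put $x:=c_i$.
Then $c_{i-1}=c'_{i-1}\ge c'_i-1\ge x$, so $c_{i-1}=x$.
Thus deleting the last entry of $\vc$ equal to $x$ leaves a gapless sequence with $M\ge x$.
Inserting $x+1$ gives a gapless sequence between $\vc$ and $\vc'$, and by the monotonicity in $x$ no $p_j$ increases.
Repeating this step proves (c).
\end{proof}

It follows from Lemma~\ref{lem:zeros}(a), Proposition~\ref{prop:roots}, and \eqref{eq:terms} that $h$ has nonnegative coefficients and
\begin{equation}\label{eq:degree}
\deg h\le N+1.
\end{equation}
Since $r_0=1$, it also follows that $r(z)=r_N\prod_{i=1}^N(z+\gamma_i)$ with all $\gamma_i>0$.

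\begin{lemma}\label{lem:gamma}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] If $d\ge3N$, then $\sum_i\gamma_i\le3N^2/d$ and $\sum_i\gamma_i^2\le27N^3/d^2$.
\item[(b)] If $\rho_1-\rho_2\ge\eta d$ with $\eta>0$, then $\sum_i\gamma_i^2\le C_\eta d$, where $C_\eta$ depends only on $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The root sequence of $\binom{t+\rho_1}{\rho_1}\binom{t+N}{N}$ lies above that of $R$, and its numerator $\sum_j\binom{\rho_1}{j}\binom Njz^j$ also has degree $N$.
By Lemma~\ref{lem:zeros}(c), it suffices to treat this polynomial.
With $D:=\rho_1-N+1>d/3\ge N$, its top three coefficients give
\[
\sum_i\gamma_i=\frac{N^2}{D},\qquad
\sum_i\gamma_i^2=\frac{N^4}{D^2}-\frac{N^2(N-1)^2}{D(D+1)}\le\frac{3N^3}{D^2}.
\]

(b) Put $G_i:=\prod_{j\ge2}\frac{\rho_1+i}{\rho_1+i-\rho_j}$.
Then $\log G_1\le1/\eta$ and $0\le\log(G_1/G_2)\le1/(\eta^2d)$.
Since $|R(-\rho_1-1-i)|=\prod_j\binom{\rho_1+i}{\rho_j}$, equation \eqref{eq:reciprocity} with $v=1/z$ reads
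\[
\prod_i(1+\gamma_iv)=(1-v)^{d+1}\Bigl(1+(\rho_1+1)G_1v+\binom{\rho_1+2}{2}G_1G_2v^2+\cdots\Bigr).
\]
Comparing the coefficients of $v^2$ in the logarithms, we get
\[
\sum_i\gamma_i^2\le d+1+(\rho_1+1)^2G_1(G_1-G_2)\le d+1+\frac{e^{2/\eta}d}{\eta^2}.\qedhere
\]
\end{proof}

\subsection{Tilts of bounded variance}

Let $\mu(\zeta)$ and $\sigma^2(\zeta)$ be the mean and the variance of the tilt of $r$ at $\zeta$.
The function $g$ decreases from $\infty$ to $1$ on $(0,\infty)$, and from $1$ to $0$ on $(-\infty,-\rho_1)$.
So for each positive $\zeta\ne1$ there is a unique real $\tau=\tau(\zeta)$ outside $[-\rho_1,0]$ with $g(\tau)=1/\zeta$.
Put
\[
\kappa(\zeta):=\tau(\zeta)-\frac{d\,\zeta}{1-\zeta}.
\]

\begin{lemma}\label{lem:mean}
For all positive $\zeta\ne1$ we have $|\kappa(\zeta)-\mu(\zeta)|\le1$.
\end{lemma}

\begin{proof}
Pass from $R(t)$ to $R(t-1)$ by replacing the factor $t+\rho_j$ with $t$, once for each $j$ with $\rho_j\ge1$.
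At the $j$th step the two polynomials are $(t+\rho_j)G$ and $tG$, where $G$ has a gapless root sequence of length $d-1$.
Let $H$ be the numerator of $G$.
The root sequence of $tG$ lies between those of $R(t-1)$ and $R(t)$.
By Lemma~\ref{lem:zeros}(c), the tilt of its numerator at $\zeta$ has mean in $[\mu(\zeta),\mu(\zeta)+1]$.
Lemma~\ref{lem:zeros}(b) then gives $|\mu_H(\zeta)-\mu(\zeta)|\le1$.

The numerator of $(t+x)G$, evaluated at $\zeta$, equals
\[
(1-\zeta)H(\zeta)(x+\tau_j),\qquad\text{where }\tau_j:=\mu_H(\zeta)+\frac{d\,\zeta}{1-\zeta}.
\]
It is positive for $x=0$ and for $x=\rho_j$.
Hence $\tau_j$ and $\tau$ lie in the same component of $\R\setminus[-\rho_j,0]$, on which $v\mapsto1+\rho_j/v$ is positive and strictly decreasing.
Multiplying over all steps gives
\[
\prod_j\Bigl(1+\frac{\rho_j}{\tau_j}\Bigr)=\frac{r(\zeta)}{\zeta r(\zeta)}=\prod_j\Bigl(1+\frac{\rho_j}{\tau}\Bigr).
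\]
Therefore $\min_j\tau_j\le\tau\le\max_j\tau_j$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sinh}
Let $x=x_1\ge\cdots\ge x_m\ge0$ have sum $s\ge1$, and put
\[
y:=s-x,\qquad A:=\sum_j(e^{x_j}-1),\qquad B:=\sum_j(1-e^{-x_j}).
\]
Then $AB\le\bigl(1-c\min\{1,y^2\}\bigr)\cdot4\sinh^2(s/2)$ for an absolute constant $c>0$.
Moreover,
\begin{equation}\label{eq:AB}
\tfrac12e^x\le A\le e^x(1+y),\qquad \tfrac12\le B\le1+y.
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds in \eqref{eq:AB} follow from $e^{x_j}-1\le x_je^x$ and $1-e^{-x_j}\le x_j$.
The lower bounds follow from $A\ge\max\{s,e^x-1\}$ and $B\ge1-e^{-s}$.

If $x\le1/20$, then $AB\le e^{1/20}s^2$, while $4\sinh^2(s/2)\ge\frac{13}{12}s^2$ and $e^{1/20}<\frac{13}{12}$.
Now let $x>1/20$.
We have
\[
\frac{AB}{4}=\sum_{i,j}\sinh\frac{x_i}{2}\sinh\frac{x_j}{2}\cosh\frac{x_i-x_j}{2}
\le\Bigl(\sinh\frac x2+\cosh\frac x2\sum_{j\ge2}\sinh\frac{x_j}{2}\Bigr)^2.
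\]
The last sum is at most $\sinh(y/2)$, so
\[
\frac{\sqrt{AB}}{2\sinh(s/2)}\le1-\frac{\sinh(x/2)\,(\cosh(y/2)-1)}{\sinh(s/2)}\le1-\frac12(1-e^{-x})(1-e^{-y/2})^2.\qedhere
\]
\end{proof}

For $1\le k\le N$ we will tilt at
\begin{equation}\label{eq:z}
z:=r_{k-1}/r_k.
\end{equation}
Both $k-1$ and $k$ are then modes of the tilt of $r$, so $k-1\le\mu(z)\le k$ by Darroch's theorem.

\begin{proposition}\label{prop:regimes}
Consider a sequence of pairs $(\rho,k)$ with $1\le k\le N$ and $N\to\infty$, and let $z$ be as in \eqref{eq:z}.
If $\sigma^2(z)$ is bounded, then along a subsequence one of the following holds:
\[
\textup{(i)}\ \ k^2d\,z\to0,\qquad
\textup{(ii)}\ \ (N+1-k)^2d/z\to0,\qquad
\textup{(iii)}\ \ \max_i\gamma_i/z\to0.
\]
\end{proposition}

\begin{proof}
Implied constants may depend on the sequence.
We may assume that always $z\le1$ (the \emph{left} case) or always $z>1$ (the \emph{right} case).
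Let $I:=[e^{-2}z,e^{-1}z]$ in the left case and $I:=[ez,e^2z]$ in the right case.
Since $\sigma^2(\zeta)=\sum_i\gamma_i\zeta/(\gamma_i+\zeta)^2$, we have $\sigma^2(\zeta)\le e^2\sigma^2(z)$ whenever $|\log(\zeta/z)|\le2$.
As $\zeta\mu'(\zeta)=\sigma^2(\zeta)$, Lemma~\ref{lem:mean} gives $\kappa=k+O(1)$ on $I$.
By the mean value theorem, there is a $\zeta\in I$ with $\zeta\kappa'(\zeta)=O(1)$.

Fix this $\zeta$, let $\tau=\tau(\zeta)$, and apply Lemma~\ref{lem:sinh} to $x_j:=|\log(1+\rho_j/\tau)|$, whose sum is $s=|\log\zeta|\ge1$.
We have $\tau=d/A$ in the left case and $|\tau|=d/B$ in the right case.
In both cases $-g'(\tau)/g(\tau)=\sum_j\frac{\rho_j}{\tau(\tau+\rho_j)}=AB/d$.
Therefore
\[
\zeta\kappa'(\zeta)=\frac{d}{AB}-\frac{d}{4\sinh^2(s/2)},
\]
and Lemma~\ref{lem:sinh} yields
\begin{equation}\label{eq:key}
d\min\{1,y^2\}=O(AB).
\end{equation}
We may assume that $y\to\infty$ or that $y$ is bounded.

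\medskip
\noindent\emph{Case 1: $y\to\infty$.}
By \eqref{eq:AB} and \eqref{eq:key}, $de^{-s}=O(y^2e^{-y})$.
In the left case, $\kappa\le\tau=d/A=O(B)$, so $k=O(y)$ and $k^2d\,z=O(y^4e^{-y})$.
This gives (i).
In the right case, $\kappa\ge d-|\tau|$, so
\[
N-\kappa\le|\tau|-\rho_1=|\tau|e^{-x}=de^{-x}/B=O(Ae^{-x})=O(y).
\]
Thus $(N+1-k)^2d/z=O(y^4e^{-y})$, which gives (ii).

\medskip
\noindent\emph{Case 2: $y$ is bounded.}
Now $dy^2=O(e^x)$.
Also $\rho_j\le|\tau|x_je^y$ for $j\ge2$, so $N=O(|\tau|y)$ and $dN^2=O(\tau^2e^x)$.
By \eqref{eq:AB}, we have $\tau\le2de^{-x}$ in the left case and $|\tau|\le2d$ in the right case.
Up to bounded factors, $z$ equals $e^{-x}$ in the left case and $e^x$ in the right case.
So in both cases
\begin{equation}\label{eq:zlarge}
N^2=O(d\,z).
\end{equation}
It suffices to show that $\sum_i\gamma_i^2=O(N^3/d^2)$, since then $\max_i\gamma_i/z=O(N^{-1/2})$.
For $d\ge3N$ this is Lemma~\ref{lem:gamma}(a), so we may assume that always $d<3N$.
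Then $d=O(z)$ by \eqref{eq:zlarge}, so we are in the right case and $|\tau|-\rho_1=|\tau|e^{-x}=O(1)$.
On the other hand, $|\tau|-\rho_2=|\tau|e^{-x_2}\ge de^{-y}/(1+y)$.
Hence eventually $\rho_1-\rho_2\ge\eta d$ for a fixed $\eta>0$, and Lemma~\ref{lem:gamma}(b) gives $\sum_i\gamma_i^2=O(d)=O(N^3/d^2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Log-concavity}\label{sec:logconcave}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that every polymatroid with $N\ge N_0$ satisfies
\[
h_k^2>h_{k-1}h_{k+1}\qquad(1\le k\le N).
\]
In particular, by \eqref{eq:degree}, the coefficients of $h$ are positive and strictly log-concave whenever $\deg h>N_0$.
\end{theorem}

Deducing log-concavity from limit theorems for tilted distributions is a classical technique; see Odlyzko and Richmond \cite{OR}.
The new input here is the comparison of $h$ with $r$.
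The proof has three steps.
\begin{enumerate}
\item We show that each tilt of $h$ arises from the corresponding tilt of $zr(z)$ by deleting a small random set of Bernoulli summands (Lemma~\ref{lem:deletion}).
\item This gives log-concavity when the variance is large (Lemma~\ref{lem:gaussian}), and also in case (iii) of Proposition~\ref{prop:regimes} (Lemma~\ref{lem:poisson}).
\item In cases (i) and (ii), the coefficient $h_k$ is close to a value of $|E|$, and \eqref{eq:strict} applies (Lemma~\ref{lem:ends}).
\end{enumerate}
Fix $1\le k\le N$, and let $z$ be as in \eqref{eq:z}.
Let $\xi_0:=1$, and let $\xi_1,\dots,\xi_N$ be independent Bernoulli variables with means $\beta_i:=z/(z+\gamma_i)$; put $\beta_0:=1$.
The law $(\pi_j)$ of $X:=\xi_1+\cdots+\xi_N$ is the tilt of $r$ at $z$.
It has variance $\sigma^2:=\sigma^2(z)$ and satisfies $\pi_{k-1}=\pi_k=\max_j\pi_j$.
Let $(q_j)$ be the tilt of $h$ at $z$.
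By the inequality of arithmetic and geometric means, $h_k^2>h_{k-1}h_{k+1}$ follows from
\begin{equation}\label{eq:concave}
2q_k-q_{k-1}-q_{k+1}>0.
\end{equation}

\begin{lemma}\label{lem:deletion}
The function $h/r$ is nondecreasing on $(0,\infty)$.
Moreover, there is a random subset $\cA\subseteq\{0,\dots,N\}$, independent of the $\xi_i$, such that $Y:=\sum_{i\notin\cA}\xi_i$ has law $(q_j)$ and
\begin{equation}\label{eq:moment}
\EE\prod_{i\in\cA}\frac{1}{1-\beta_i+\beta_i\theta}\le\frac1\theta\qquad(0<\theta\le1).
\end{equation}
\end{lemma}

\begin{proof}
Put $u_t:=|E(t)|$ and $v_t:=|R(t)|$.
By \eqref{eq:reciprocity}, $h(\zeta)/r(\zeta)=\sum_tu_t\zeta^t/\sum_tv_t\zeta^t$, where $t$ ranges over $t\ge0$ if $\zeta<1$ and over $t\le-1$ if $\zeta>1$.
Within each range, $u_{t'}v_t\ge u_tv_{t'}$ for $t<t'$.
This follows from the second inequality of Theorem~\ref{thm:growth}, together with $v_{t'}=0$ for $-\rho_1\le t'\le-1$.
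The derivative of the quotient has the sign of
\[
\sum_{t<t'}(t'-t)(u_{t'}v_t-u_tv_{t'})\zeta^{t+t'-1}\ge0,
\]
and $h/r$ is continuous at $1$.
This proves the first assertion.

By \eqref{eq:terms}, $(q_j)$ is a mixture of the tilts of the polynomials $H_{\vc(a)}$.
The tilt of $H_{\vc^0}$ is the law of $\xi_0+\cdots+\xi_N$.
By Proposition~\ref{prop:roots} and Lemma~\ref{lem:zeros}(c), the tilt of $H_{\vc(a)}$ is the law of a sum of independent Bernoulli variables with means $\beta_i(a)\le\beta_i$, for $0\le i\le N$.
Choose $a$ according to the mixture, and then put each $i$ into $\cA$ independently with probability $1-\beta_i(a)/\beta_i$.
Then $Y$ has law $(q_j)$.
Finally,
\[
\EE\prod_{i\notin\cA}(1-\beta_i+\beta_i\theta)=\frac{h(\theta z)}{h(z)}\le\frac{r(\theta z)}{r(z)}=\frac1\theta\prod_{i=0}^N(1-\beta_i+\beta_i\theta),
\]
and dividing by the last product gives \eqref{eq:moment}.
\end{proof}

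In the next two lemmas we consider a sequence of polymatroids, each with an index $1\le k\le N$.

\begin{lemma}\label{lem:gaussian}
If $\sigma\to\infty$, then \eqref{eq:concave} holds eventually.
\end{lemma}

\begin{proof}
Put $W:=\sum_{i\in\cA}\beta_i$.
Taking $\theta=1/2$ in \eqref{eq:moment} gives $\EE e^{W/2}\le2$.
In particular, $\EE|1+X-Y|=\EE W\le2$.
Since $|\EE X-k|\le1$, the central limit theorem for $X$ shows that $(Y-k)/\sigma$ tends to a standard normal variable.
So $\psi(v):=\EE e^{\mathrm iv(Y-k)}$ satisfies $\psi(v/\sigma)\to e^{-v^2/2}$ for each real $v$.

We have $|1-\beta+\beta e^{\mathrm iv}|\le\exp\bigl(-\frac14\beta(1-\beta)(1-\cos v)\bigr)$ for $0\le\beta\le1$, and $\sum_{i\notin\cA}\beta_i(1-\beta_i)\ge\sigma^2-W$.
Hence, for $|v|\le\pi$,
\[
|\psi(v)|\le\EE\exp\bigl(-\tfrac14(\sigma^2-W)(1-\cos v)\bigr)\le2\exp\bigl(-\sigma^2v^2/(2\pi^2)\bigr).
\]
By Fourier inversion and dominated convergence,
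\[
\sigma^3(2q_k-q_{k-1}-q_{k+1})=\frac1\pi\int_{-\pi\sigma}^{\pi\sigma}\sigma^2\Bigl(1-\cos\frac v\sigma\Bigr)\psi\Bigl(\frac v\sigma\Bigr)dv
\ \longrightarrow\ \frac1{2\pi}\int_{\R}v^2e^{-v^2/2}\,dv>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poisson}
If $\sigma$ is bounded and $\varepsilon:=\max_i\gamma_i/z\to0$, then \eqref{eq:concave} holds eventually.
\end{lemma}

\begin{proof}
We have $1-\beta_i\le\varepsilon$ for all $i$.
With $\theta=\varepsilon$, each factor in \eqref{eq:moment} is at least $\max\{1,1/(2\varepsilon)\}$, so $\PP(|\cA|\ge2)\le4\varepsilon$.
Outside an event of probability at most $5\varepsilon$, we therefore have $Y=X+\mathbf 1[\cA=\emptyset]$.
Put $\omega:=\PP(\cA=\emptyset)$.
Then $q_j=\omega\pi_{j-1}+(1-\omega)\pi_j+O(\varepsilon)$, and since $\pi_{k-1}=\pi_k$,
\[
2q_k-q_{k-1}-q_{k+1}=\omega(\pi_k-\pi_{k-2})+(1-\omega)(\pi_k-\pi_{k+1})+O(\varepsilon)\ge\frac{\pi_k}{N-k+2}+O(\varepsilon).
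\]
The inequality comes from \eqref{eq:newton} with $j=k-1$ and $j=k$.
By Chebyshev's inequality, $\pi_k$ is bounded away from zero.
Also $N-k\le\sum_i(1-\beta_i)\le\sigma^2/(1-\varepsilon)$ is bounded.
So the right-hand side is eventually positive.
\end{proof}

\begin{lemma}\label{lem:ends}
If $128(d+1)k^2z<1$ or $128(d+1)(N+1-k)^2<z$, then $h_k^2>h_{k-1}h_{k+1}$.
\end{lemma}

\begin{proof}
Suppose that the first condition holds, and apply Theorem~\ref{thm:growth} with $t=\ell=k$.
Since $r_{j-1}\le zr_j$ for $j\le k$, equation \eqref{eq:values} gives $R(k-1)\le zR(k)$.
Hence $E(k-1)\le E(k)/g(k)\le zE(k)$.
The coefficients of $h$ are nonnegative, and $\binom{d+i}{i}\le(d+1)\binom{d+i-1}{i-1}$ for $i\ge1$.
So \eqref{eq:values} also gives
\[
h_{k\pm1}\le E(k\pm1),\qquad h_k\ge E(k)-(d+1)E(k-1)>\Bigl(1-\frac1{128\ell^2}\Bigr)E(k).
\]
The claim now follows from \eqref{eq:strict}.

If the second condition holds, take $t=k-d-1$, so that $\ell=N+1-k$.
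Since $r_j\le r_{j-1}/z$ for $j\ge k$, the second formula in \eqref{eq:values} gives $g(t)\le1/z$.
Hence $|E(t+1)|\le|E(t)|/z$.
As before,
\[
h_{k\pm1}\le|E(t\pm1)|,\qquad h_k\ge|E(t)|-(d+1)|E(t+1)|>\Bigl(1-\frac1{128\ell^2}\Bigr)|E(t)|,
\]
and \eqref{eq:strict} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Otherwise there is a sequence of polymatroids with $N\to\infty$, each with an index $1\le k\le N$ for which $h_k^2\le h_{k-1}h_{k+1}$.
By Lemma~\ref{lem:gaussian}, $\sigma$ is bounded along this sequence.
So one of the three cases of Proposition~\ref{prop:regimes} holds along a subsequence.
Cases (i) and (ii) contradict Lemma~\ref{lem:ends}, and case (iii) contradicts Lemma~\ref{lem:poisson}.
\end{proof}

\begin{theorem}\label{thm:unimodal}
If $d\ge12N^2(N+1)^2$, then $h_0\le h_1\le\cdots\le h_N$.
Consequently, $h$ is unimodal for every polymatroid of rank at least $d_0:=12N_0^4$.
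\end{theorem}

\begin{proof}
Let $1\le k\le N$.
Conditionally on $\cA$, the law $(q'_j)$ of $Y$ is log-concave without internal zeros, and $1+X$ is the sum of $Y$ and an independent nonnegative integer variable.
For $j\ge k$ and $i\ge0$ we have $q'_jq'_{k-i}\le q'_kq'_{j-i}$.
Averaging over $i$ according to that variable, and then over $\cA$, gives $q_j\pi_{k-1}\le q_k\pi_{j-1}$ for $j\ge k$.

Put $\theta:=2/\pi_k$ and $M:=\EE\theta^{X-k+1}\ge\theta\pi_k=2$.
Since $h/r$ is nondecreasing and $\theta>1$,
\[
M\le\EE\theta^{Y-k+1}\le1+\sum_{j\ge k}q_j\theta^{j-k+1}\le\frac M2+\frac{\theta q_k}{\pi_k}M.
\]
Thus $q_k\ge\pi_k^2/4\ge1/(4(N+1)^2)$.
Moreover, $z\le r_{N-1}/r_N=\sum_i\gamma_i\le3N^2/d$ by Lemma~\ref{lem:gamma}(a).
Hence
\[
\frac{h_{k-1}}{h_k}=\frac{zq_{k-1}}{q_k}\le\frac{12N^2(N+1)^2}{d}\le1.
\]
This proves the first assertion, and by \eqref{eq:degree} it implies that $h$ is unimodal.
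If $d\ge d_0$, then either $N<N_0$ and the first assertion applies, or $N\ge N_0$ and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:scope}
Few sums $P=\triangle_{I_1}+\cdots+\triangle_{I_m}$ of large dimension escape Theorem~\ref{thm:main}.
We always have $N\ge d-\dim\triangle_{I_1}$.
If $I_j=I_1$ for some $j\ne1$, then $\rho-\ve_1+\ve_j$ is a base, so $\rho_j\ge\rho_1-1$ and $N\ge(d-1)/2$.
Thus, for $d>2N_0$, the theorem applies unless some simplex of dimension greater than $d-N_0$ occurs exactly once among the summands.
\end{remark}

\begin{remark}
For an arbitrary polymatroid, $E(t)$ counts the multichains $\alpha^1\le\cdots\le\alpha^t$ in $\cD$.
So Theorems~\ref{thm:main} and~\ref{thm:unimodal} concern the $h$-vector of the order complex of $\cD$; Simion's theorem \cite{Simion} treats the case in which $\cD$ is a product of chains.
The polynomials \eqref{eq:E} also occur as Hilbert polynomials of multiplicity-free subvarieties of products of projective spaces and as Snapper polynomials of matroids; see Eur and Larson \cite{EL}, and Li \cite{Li} for magic positivity in that setting.
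\end{remark}

We close by explaining why the stronger properties from the introduction are not available.

\begin{remark}[Relation to Fu's counterexample]\label{rem:Fu}
Let $A$, $B$, $C$ be disjoint sets of sizes $a$, $a+29$, and $4$.
Fu \cite[Theorem~1.1(3)]{Fu} proved that, for large $a$, the rank-two matroid with these parallel classes has an $h^*$-polynomial that is not real-rooted.
Its base polytope is cut from $\triangle_{A\cup C}+\triangle_{B\cup C}$ by the inequality $\sum_{i\in C}x_i\le1$, and this cut changes only $h^*_1,\dots,h^*_4$.
The $h^*$-polynomial of the uncut sum is Fu's auxiliary polynomial $S_{a+3,29}$.
His proof uses only the limit of the rescaled reversed polynomial, which is the same for both.
It therefore shows that $h^*_P$ fails to be real-rooted for type-$\mathcal Y$ polytopes of arbitrarily large degree.
\end{remark}

Write $\triangle^0_I:=\conv(\{\mathbf 0\}\cup\{\ve_i:i\in I\})$.
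Thawinrak \cite[Conjecture~6.1]{Thawinrak} conjectured that a sum of such simplices is magic positive whenever it contains the all-ones vector.

\begin{proposition}\label{prop:magic}
The polytope $P=\triangle^0_{[3]}+2\triangle^0_{[7]}+\sum_{i=4}^7\triangle^0_{\{i\}}\subseteq\R^7$ contains $(1,\dots,1)$ and is not magic positive.
\end{proposition}

\begin{proof}
Choosing $\ve_1,\dots,\ve_7$ from the seven summands gives the first claim.
Adding a slack coordinate makes $P$ a type-$\mathcal Y$ polytope, and Theorem~\ref{thm:postnikov} gives
\[
\ehr_P(t)=\sum_{a=0}^3\binom{t+a-1}{a}V_a(t),\qquad V_a(t):=\sum_{j=0}^4\binom4jt^j\binom{2t+7-a-j}{7-a-j}.
\]
For $c\ge2$, the polynomial $\binom{2t+c}{c}$ vanishes at $t=-1$ with derivative $-2/(c(c-1))$.
So at $t=-1$ we have $(V_0,V_1,V_2,V_3)=(0,0,-1,5)$ and $(V_0',V_1')=(-\frac1{21},-\frac13)$.
Hence $\ehr_P(-1)=0$, and the coefficient of $t^6(t+1)$ in the magic basis is
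\[
\ehr_P'(-1)=-\frac1{21}+\frac13+\frac12-\frac56=-\frac1{21}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}\label{sec:future}

Theorem~\ref{thm:growth} holds in every dimension, while Theorem~\ref{thm:main} leaves bounded degree open.
We expect the two-sided bound of Theorem~\ref{thm:growth} to have an exact counterpart for the numerators.

\begin{conjecture}\label{conj:all}
For every polymatroid and every $k$, we have $h_kr_{k-1}\ge h_{k-1}r_k$.
\end{conjecture}

The companion inequality $h_{k+1}r_{k-1}\le h_kr_k$ always holds, by the first paragraph of the proof of Theorem~\ref{thm:unimodal}.
The conjecture would thus give $h_{k+1}/h_k\le r_k/r_{k-1}\le h_k/h_{k-1}$, and hence log-concavity in all cases.
In the running example these ratios form the chain $6\ge4\ge\frac12\ge\frac14\ge0$.

A second direction concerns signed Minkowski sums of simplices, which include matroid polytopes and general parking-function polytopes.
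Their Ehrhart polynomials are still draconian sums (see \cite{HLTV}), but the terms of \eqref{eq:terms} no longer have a common sign.
A substitute for that decomposition would be a step toward the conjecture of De Loera, Haws, and K\"oppe.

Finally, the examples of Remark~\ref{rem:Fu} have $\rho_1$ close to $d/2$.
It would be interesting to know whether $h$ is real-rooted whenever $\rho_1/d$ is small.
The case $\rho_1=1$ would recover the real-rootedness that Thawinrak's conjecture was meant to imply.

\section*{Tool and Computational Resource Disclosure}
This paper was written by Claude, an AI system.
No proof or example in it relies on a computer calculation, apart from whatever is used in the cited literature.

\end{document}
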